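# Structural properties of quenched ionic glasses in periodic cells: The leading finite size effect and its removal

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the size dependence of the local structure of a glass prepared by molecular dynamics with Ewald-summed Coulomb, two-body and three-body forces. For any fixed quench started from random neutral formula units, at any density, every smooth isotropic local average differs from its bulk value by a term proportional to $1/N$, with a remainder $O(N^{-2+\epsilon})$. The coefficient is the sum of two explicit contributions, due to the fixed composition and to the missing uniform electric field. A fluctuating composition and a depolarizing field along one axis cancel both, which lowers the systematic error from $N^{-1}$ to $N^{-2+\epsilon}$. At order $1/N$, three-body forces are neither necessary nor sufficient for a size effect. The results are asymptotic in $N$ and do not assume thermal equilibrium.

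## I. Introduction

First-principles studies of oxide glasses often start from small periodic samples quenched with a classical potential. Any bias that the cell leaves in the network is inherited by the later calculation. Ganster, Benoit, Delaye and Kob [1] examined this bias in a calcium aluminosilicate with 100 to 1600 atoms. They found an altered local order in the smallest cell and attributed it to the three-body terms of their potential. Other simulations have mapped size effects on the dynamics, structure and mechanics of silicates [2–4]. Such studies give a safe size for one model, but no law for the error.

Laws are known for equilibrium fluids. Fixing the particle number gives the $1/N$ correction of Lebowitz and Percus [5], and periodic images give further terms [6]. Coulomb systems have a correction that depends on the electrical boundary condition [7,8] and can be traced to long-wavelength charge fluctuations [9,10]. Zhang, Hutter and Sprik [11] obtained the bulk Kirkwood factor of water by combining two such conditions. Rigorous canonical estimates exist for dilute gases with finite-range pair forces [12]. All these results rely on equilibrium, which a quenched glass has left. Related corrections have been proved for mean-field dynamics, where each interaction is of order $1/N$ [13], and for linear conduction in random media [14].

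The aim of the present work is to obtain the law for the quench itself, with forces of full strength, and to construct a cell in which its leading term vanishes. Section II defines the model. Section III bounds the sensitivity of a run to its random input. Section IV states and derives the finite size law, whose meaning and limits are then discussed.

## II. Methodology

We use Gaussian units and a cubic periodic box of side $L$ and volume $V$. The unit of length is larger than all short-range cutoffs. The potential energy is

$$U=\sum_{i<j}\big[q_iq_j\,\phi(\mathbf r_{ij})+V_{ij}(\mathbf r_{ij})\big]+\sum_{jik}V_{jik}(\mathbf r_{ij},\mathbf r_{ik}),\qquad 
\phi(\mathbf r)=\frac{4\pi}{V}\sum_{\mathbf k\ne0}\frac{\hat\gamma(k)}{k^2}e^{i\mathbf k\cdot\mathbf r}.\tag{1}$$

Here $\gamma$ is a smooth radial function of integral one, supported in a ball of arbitrarily small radius. Outside this ball $\phi$ gives exactly the Ewald forces. The terms $V_{ij}$ and $V_{jik}$ are smooth (infinitely differentiable), rotation invariant and of finite range. Their shape and strength are otherwise arbitrary. The potential of Ref. [1] has this form once it is rounded off at very short distances and its short-range terms are cut off smoothly.

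A run consists of a fixed number $n$ of steps,

$$\mathbf v_i^{s+1}=a_s\mathbf v_i^s+h_s\frac{\mathbf F_i^s}{m_i}+\eta_s\frac{\boldsymbol\xi_i^s}{\sqrt{m_i}},\qquad \mathbf r_i^{s+1}=\mathbf r_i^s+h\,\mathbf v_i^{s+1},\tag{2}$$

with prescribed coefficients and independent standard Gaussian vectors $\boldsymbol\xi_i^s$. This includes the Verlet scheme, prescribed velocity scaling, and a Langevin bath with any melting and cooling schedule. Positions are not folded back into the box.

The starting configuration is built from *seeds*. For each type $\alpha$ of neutral formula unit, such as SiO$_2$, Al$_2$O$_3$ and CaO, the seeds form an independent uniform Poisson process. A seed $u$ at $\mathbf R_u$ carries a randomly oriented unit, Maxwellian or zero velocities, and the random numbers used later by its atoms.

Each seed is kept or discarded by a translation and rotation invariant rule that inspects only the seeds within unit distance. An isolated seed must be kept with positive probability. One may keep every seed, or reject overlaps. Let $N_\alpha$ be the number of units kept and $\rho_\alpha=\langle N_\alpha\rangle/V$.

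We call this ensemble the *open* cell. The *closed* cell is obtained by conditioning on $N_\alpha=\rho_\alpha V$, for sizes at which these numbers are integers. Equation (1) describes a *metallic* boundary. The *slab* boundary adds the energy

$$U_{\rm slab}=\frac{2\pi}{V}M_z^2,\qquad \mathbf M=\sum_iq_i\mathbf r_i .\tag{3}$$

This is the term that Yeh and Berkowitz [15] used for interfaces. We apply it to a bulk sample without a vacuum gap. An ordinary simulation is closed and metallic.

The structural quantities are $A=V^{-1}\sum_iA_i$, evaluated after the last step. The descriptor $A_i$ is built from the species and squared speeds of the atoms by finitely many operations of two kinds:

1. Apply to descriptors of one atom a smooth function whose derivatives grow at most polynomially.
2. Sum, over tuples of neighbors, a product of their descriptors and of a smooth, compactly supported, rotation invariant function of their positions relative to atom $i$.

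With smooth bins and bond criteria this covers radial and angular distributions, coordination numbers, $Q_x$ species, non-bridging oxygens, triclusters and rings of a given size. Normalized distributions are ratios of such averages.

Unless stated otherwise, averages and joint cumulants $\kappa$ refer to the open cell. We write $X\lesssim y$ if $\|X\|_p=\langle|X|^p\rangle^{1/p}\le C_{p,\epsilon}L^\epsilon y$ for all $p\ge1$ and $\epsilon>0$. A quantity is *negligible* if it is $\lesssim L^{-m}$ for every $m$. Constants may depend on the model, the run and the observable, but not on $L$.

## III. Dynamics of the quench

### A. Sensitivity to the random input

Divide the box into equal cubes $c$ of side between 1 and 2. Their seed contents $\omega_c$ are independent. Let $\Delta_cX$ be $X$ minus its value when $\omega_c$ is replaced by an independent copy $\omega_c'$, and let $\Delta_S=\prod_{c\in S}\Delta_c$. We call $X$ *regular* if, for all $m$ and $p$ and uniformly in the cube $b$,

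$$X\lesssim1,\qquad \sum_{S\ni b,\ |S|\le m}\|\Delta_SX\|_p\lesssim V^{-1}.\tag{4}$$

We need a slightly wider class of systems. The slab term may be present or absent, and $\phi$ may be any smooth even periodic function with

$$|\partial^a\phi(\mathbf r)|\le C_a\,w(\mathbf r)\quad(|a|\ge2),\qquad w(\mathbf r)=(1+|\mathbf r|)^{-3},\tag{5}$$

where $|\mathbf r|$ is the minimum image distance. The potential in Eq. (1) qualifies, since near the origin the periodic Green function is $1/r$ plus $L^{-1}$ times a smooth function of $\mathbf r/L$, and it is smooth on the scale $L$ elsewhere.

We also apply at step $s$ a real electric field $\sum_{\mathbf k}\mathbf e_{s\mathbf k}e^{i\mathbf k\cdot\mathbf r}$ with $k\le1$, and put $\|e\|=\sum|\mathbf e_{s\mathbf k}|$. With $\mathbf d_j=\mathbf r_j-\mathbf R_u$ for an atom $j$ of unit $u$, the polarization is

$$\mathbf P_{s\mathbf k}=\frac1V\sum_u\sum_{j\in u}q_j\mathbf d_j^s\int_0^1e^{-i\mathbf k\cdot(\mathbf R_u+t\mathbf d^s_j)}dt .\tag{6}$$

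By neutrality, $-i\mathbf k\cdot\mathbf P_{s\mathbf k}$ is the Fourier coefficient of the charge density, and $\mathbf P_{s0}=\mathbf M^s/V$.

Let $\Lambda$ be the sum of $\log L$, the largest number of seeds in a cube, and the largest initial speed or noise amplitude, taken over both copies. Poisson and Gaussian tails give $\Lambda\lesssim1$.

**Lemma 1.** *The quantities $A$, $\mathbf P_{s\mathbf k}$ and each of their derivatives with respect to $e$ are bounded by $C(\Lambda+\|e\|)^C$. At $e=0$ they are regular, uniformly in the wave vectors.*

*Proof.* Put the seeds of both copies in the box, and let $\tau_c\in\{0,1\}$ select the copy used in cube $c$. Let $\sigma_u(\tau)$ be 1 if seed $u$ is selected and kept, and 0 otherwise. It depends on boundedly many nearby $\tau_c$, and we extend it multilinearly to $\tau_c\in[0,1]$. Move all atoms, but multiply each term of a force or observable by the weights $\sigma$ of the atoms summed over. For integer $\tau$ this reproduces the true run. Hence $\Delta_SX$ is, up to sign, the integral of $\prod_{c\in S}\partial_{\tau_c}X$ over $[0,1]^S$.

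Suppose that all displacements and velocities at some step are bounded by $D\ge1$. By neutrality, the Coulomb force of unit $u'$ on an atom $i$ of unit $u$ is

$$-q_i\sigma_{u'}\sum_{j\in u'}q_j\big[\nabla\phi(\mathbf r_i-\mathbf r_j)-\nabla\phi(\mathbf r_i-\mathbf R_{u'})\big].$$

By Eq. (5), this force and its derivatives are at most $CD^4w(\mathbf R_u-\mathbf R_{u'})$. The slab force obeys the same bound because $V^{-1}\le Cw$. The two-body and three-body terms involve only seeds within a distance $CD$, where $1\le CD^3w$. Moreover

$$\sum_{c'}w(c-c')\le C\log L.\tag{7}$$

The variables at the next step are therefore bounded by a polynomial in $D$, $\Lambda$ and $\|e\|$. By induction, all displacements, velocities and descriptors are at most $C(\Lambda+\|e\|)^C$, for any weights in $[0,1]$.

Group these variables, together with $\tau_c$, by the cube of their seed. Consider one step, or one descriptor operation. By the same estimates, a derivative of an output in cube $c$ with respect to inputs in $c_1,\dots,c_m$ is at most $C(\Lambda+\|e\|)^C$ times a sum over trees on $c,c_1,\dots,c_m$, with a factor $w$ on each edge.

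The chain rule joins such trees into larger trees, whose intermediate vertices are summed. Derivatives with respect to $e$ add no vertex. After finitely many steps the trees still have bounded size. Summing over all vertices but one, starting from the leaves, costs a power of $\log L$ by Eq. (7).

Each quantity in the lemma is $V^{-1}$ times a sum over the root cube $c$. Holding the root fixed gives the stated bound. Holding instead the vertex $b\in S$ fixed gives Eq. (4). ∎

The same proof bounds the derivative with respect to $t$ when $\phi$ is replaced by $\phi+t\phi_1$, with $\phi_1$ satisfying Eq. (5) and $0\le t\le1$. Thus a change of $\phi$ whose derivatives are all negligible changes $A$ negligibly.

### B. Fluctuations

The next estimate uses resampling, as in Refs. [13,16], and a characteristic function argument of the Stein–Tikhomirov type [17].

**Lemma 2.** *For regular variables,*

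$$\kappa(X_1,\dots,X_m)\lesssim V^{1-m},\qquad X-\langle X\rangle\lesssim V^{-1/2}.\tag{8}$$

*If $X'$ is real and regular, $|t|\le1$ and $Z=tVX'$, then for every $m$*

$$\Big|\langle Xe^{iZ}\rangle-\langle e^{iZ}\rangle\sum_{j<m}\frac{i^j}{j!}\kappa(X,\underbrace{Z,\dots,Z}_{j})\Big|\lesssim|t|^m.\tag{9}$$

*Proof.* Order the cubes and let $E_c$ denote the average over $\omega_c$. Then $X-\langle X\rangle=\sum_cX_c$, where $X_c=\big(\prod_{b<c}E_b\big)(1-E_c)X$ and $E_cX_c=0$. Put $Y=e^{iZ}$ and $g_c=1-Y^{-1}E_cY$. Since $\langle X_cE_cY\rangle=0$,

$$\langle XY\rangle=\langle X\rangle\langle Y\rangle+\langle(\mathcal DX)Y\rangle,\qquad \mathcal DX=\sum_cX_cg_c .\tag{10}$$

We show that $\mathcal DX/t$ is regular, uniformly in $t$. First, $\|\Delta_SX_c\|_p\le\|\Delta_{S\cup\{c\}}X\|_p$. Second, $g_c$ is the average of $1-e^{-i\Delta_cZ}$ over a fresh copy of $\omega_c$. Interpolate $X_c$ and $\Delta_cZ$ multilinearly in the cubes of $S$. The chain rule and Hölder's inequality bound $\|\Delta_S(X_cg_c)\|_p$ by finitely many products

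$$\|\Delta_{S_0\cup\{c\}}X\|_{p'}\prod_{l=1}^{j}\|\Delta_{S_l\cup\{c\}}Z\|_{p'},\qquad j\ge1,$$

where the sets $S_l$, possibly empty, partition $S$.

Sum first, at fixed $c$, over the sets not containing $b$. Then sum over $c$ and the set containing $b$. By Eq. (4) the factor with $X$ gives $V^{-1}$ and each factor with $Z$ gives $|t|$. For empty $S$ the sum over $c$ gives $\mathcal DX\lesssim|t|$. Derivatives in $t$ obey the same bounds without the factor $|t|$.

Iterating Eq. (10) gives $\langle XY\rangle=\langle Y\rangle\sum_{j<m}\langle\mathcal D^jX\rangle$ up to an error $\lesssim|t|^m$, and all $t$-derivatives of the sum are $\lesssim1$. Its Taylor coefficients of order below $m$ must be those of $\langle XY\rangle/\langle Y\rangle$, which are the cumulants in Eq. (9). This proves Eq. (9) and, by polarization, the cumulant bound. Expressing the even central moments through cumulants gives the second part of Eq. (8). ∎

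### C. Fixed composition

Define $\Gamma_{\alpha\beta}=\kappa(N_\alpha,N_\beta)/V$ and $\Gamma_{\alpha\beta\mu}=\kappa(N_\alpha,N_\beta,N_\mu)/V$. They are independent of $L$ for large $L$, because the selection rule has finite range. Repeated Greek indices are summed.

**Lemma 3.** *The matrix $\Gamma$ is positive definite. For regular $X$,*

$$\Big|\langle X\rangle_{\rm closed}-\langle X\rangle+\frac{\mathcal B[X]}{V}\Big|\lesssim V^{-2},\qquad
\mathcal B[X]=\tfrac12\Gamma^{-1}_{\alpha\beta}\big[\kappa(X,N_\alpha,N_\beta)-\kappa(X,N_\mu)\Gamma^{-1}_{\mu\nu}\Gamma_{\nu\alpha\beta}\big].\tag{11}$$

*Proof.* Let there be $d$ types of units, and put $Y=\exp[i\theta_\alpha(N_\alpha-\rho_\alpha V)]$. The closed average is $\int\langle XY\rangle d\theta\big/\int\langle Y\rangle d\theta$, with $\theta\in[-\pi,\pi]^d$.

We use the conditioning device of local limit theorems [18]. Select a number of cubes proportional to $V$, mutually separated by more than 2, and freeze all the others. Then $Y$ is a constant phase times a product of independent phases $y_c$. Call a selected cube *free* if no frozen seed lies within unit distance of it. Except with exponentially small probability, the number of free cubes is at least proportional to $V$.

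A free cube contributes no unit, or one unit of any given type, with probabilities bounded below. Hence $\mu_c=E_cy_c$ satisfies $|\mu_c|^2\le1-c_0|\theta|^2$ for some $c_0>0$. It follows that $\Gamma>0$ and

$$|\langle Y\rangle|\le2e^{-c_1V|\theta|^2},\qquad c_1>0.\tag{12}$$

Consider first $|\theta|\ge V^{-1/8}$. For a free cube set $W_c=(1-\mu_cy_c^*)/(1-|\mu_c|^2)$. Then $E_cW_c=1$, $E_c(y_cW_c)=0$ and $|W_c|\le CV^{1/4}$. Split the free cubes into $m$ groups of comparable size, with group means $\overline W_l$. Hoeffding's inequality gives $1-\overline W_l\lesssim V^{-1/4}$.

Insert $1=\prod_l[(1-\overline W_l)+\overline W_l]$ in $\langle XY\rangle$. In a term with $j$ factors $\overline W_l$, write these factors as averages over cubes $c_1,\dots,c_j$. Because $E_c(y_cW_c)=0$, we may replace $X$ by $\prod_l(1-E_{c_l})X$. By Eq. (4), the norms of these variables sum to $\lesssim1$. The term is therefore

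$$\lesssim(V^{-1/4})^{m-j}(V^{1/4-1})^j\le V^{-m/4}.$$

Since $m$ is arbitrary, this range of $\theta$ is negligible.

For $|\theta|\le V^{-1/8}$ we use Eq. (9) with $Z=\theta_\alpha N_\alpha$ and $m$ large. By Eq. (12), only $|\theta|\le V^{-1/2}\log V$ then matters. Let $\Phi$ be the cumulant series of $\log\langle Y\rangle$ through order $m$. Equation (9), applied to $N_\alpha/V$, gives along each ray

$$\partial_{|\theta|}\langle Y\rangle-\langle Y\rangle\,\partial_{|\theta|}\Phi\lesssim V|\theta|^m .$$

In this range ${\rm Re}\,\Phi$ decreases along rays, so $\langle Y\rangle-e^\Phi\lesssim V|\theta|^{m+1}$. With $x=\sqrt V\theta$,

$$\langle Y\rangle=e^{-\Gamma_{\alpha\beta}x_\alpha x_\beta/2}\Big[1-\frac{i\,\Gamma_{\alpha\beta\mu}x_\alpha x_\beta x_\mu}{6\sqrt V}+\frac{\text{even polynomial}}{V}\Big]$$

up to an error $\lesssim V^{-3/2}$. The denominator is thus of order $V^{-d/2}$, so the discarded terms remain harmless after division.

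Under the normalized weight $\langle Y\rangle$, and up to errors $\lesssim V^{-2}$:

- The mean of $\theta_\mu$ is $-i\Gamma^{-1}_{\mu\nu}\Gamma_{\nu\alpha\beta}\Gamma^{-1}_{\alpha\beta}/2V$.
- The mean of $\theta_\alpha\theta_\beta$ is $\Gamma^{-1}_{\alpha\beta}/V$.
- All higher moments vanish.

Inserting these moments in Eq. (9) gives Eq. (11). ∎

## IV. Structural analysis

### A. The finite size law

In the open metallic cell, apply a uniform field $e_s$ along $z$ at step $s$, and put $P_s=M_z^s/V$. At zero field define the $n\times n$ matrices

$$\chi_{st}=\Big\langle\frac{\partial P_s}{\partial e_t}\Big\rangle,\quad 
B_{st}=\Big\langle\frac{\partial^2A}{\partial e_s\partial e_t}\Big\rangle,\quad 
H_{st}=V\Big\langle\frac{\partial A}{\partial e_s}P_t\Big\rangle,\quad 
\Pi_{st}=V\langle P_sP_t\rangle .\tag{13}$$

By causality $\chi$ is strictly lower triangular, so $G=-4\pi(1+4\pi\chi)^{-1}$ exists.

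**Theorem.** *For every model, run and observable of Sec. II, the limits*

$$b_N=\lim_{L\to\infty}\mathcal B[A],\qquad 
b_E=\lim_{L\to\infty}\Big[{\rm tr}(G^{T}H)+\tfrac12{\rm tr}(BG\Pi G^{T})\Big]\tag{14}$$

*exist. The four cells have the same bulk limit $A_\infty$. For every $\epsilon>0$, the difference $\langle A\rangle-A_\infty$ is given by Table I up to $O(V^{-2+\epsilon})$.*

**Table I.** Leading finite size error.

| | Metallic | Slab |
|---|---|---|
| Closed | $-(b_N+b_E)/V$ | $-b_N/V$ |
| Open | $-b_E/V$ | $0$ |

In particular there are no terms of order $L^{-1}$, $L^{-2}$, $L^{-4}$ or $L^{-5}$.

If the densities are varied by weighting the starting ensemble with $e^{t_\alpha N_\alpha}$, the chain rule gives

$$\mathcal B[A]=\tfrac12\,\Gamma_{\alpha\beta}\frac{\partial^2\langle A\rangle}{\partial\rho_\alpha\partial\rho_\beta}.\tag{15}$$

This has the form of Ref. [5], but the derivatives now act on the outcome of the whole quench. Sections IV B to IV D prove the theorem.

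### B. Expansion in the long-wavelength field

Take a reference system of Sec. III A with the symmetry of the cubic box. Let a symmetric set $\mathcal K$ of $K$ wave vectors carry a field determined by the polarization,

$$\mathbf e_{s\mathbf k}=T(\mathbf k)\,\mathbf P_{s\mathbf k}(e),\tag{16}$$

where the real matrices $T(\mathbf k)=T(-\mathbf k)$ are uniformly bounded. Since $\mathbf P_s$ depends only on earlier fields, Eq. (16) has a unique solution $e^*$. In Secs. IV B to IV E, $O(y)$ means $\lesssim K^Cy$, with an exponent $C$ independent of $\mathcal K$.

Let $A^0$ and $P$ be the values at $e=0$, let primes denote derivatives there, and write $\widetilde X=X-\langle X\rangle$. The variables $P$ and $A'$ have zero mean and are uncorrelated with the $N_\alpha$. For $\mathbf k\ne0$ this follows from translation invariance. For $\mathbf k=0$ it follows from rotations by $\pi$ about the axes. By Lemmas 1 and 2, $P$, $A'$ and all variables with a tilde are $O(V^{-1/2})$.

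Induction on $s$, using Lemma 1, first gives $\|e^*\|\le C(K\Lambda)^C$. A second induction, using the mean value theorem, gives $e^*=O(V^{-1/2})$. Put $\chi=\langle P'\rangle$ and $G=\sum_{j<n}(T\chi)^jT$. Taylor's formula turns Eq. (16) into

$$e^*=e_1+e_2+O(V^{-3/2}),\qquad e_1=GP,\qquad e_2=G\big[\widetilde{P'}e_1+\tfrac12\langle P''\rangle(e_1,e_1)\big].$$

Substitution in the Taylor expansion of $A$ gives

$$A(e^*)=A^0+Q_2+Q_3+O(V^{-2}),\tag{17}$$

$$Q_2=A'e_1+\tfrac12\langle A''\rangle(e_1,e_1),$$

$$Q_3=A'e_2+\langle A''\rangle(e_1,e_2)+\tfrac12\widetilde{A''}(e_1,e_1)+\tfrac16\langle A'''\rangle(e_1,e_1,e_1).$$

Each term of $Q_3$ is a product of three centered regular variables. Its mean is a third cumulant, and so is $O(V^{-2})$.

For $Q_2$, translation invariance pairs the wave vectors. Let the indices $a,b,a',b'$ each combine a step and a Cartesian direction. As in Eq. (13), define

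$$\chi_{ab}(\mathbf k)=\Big\langle\frac{\partial P_{a\mathbf k}}{\partial e_{b\mathbf k}}\Big\rangle,\quad 
B_{ab}(\mathbf k)=\Big\langle\frac{\partial^2A}{\partial e_{a\mathbf k}\partial e_{b,-\mathbf k}}\Big\rangle,\quad 
H_{ab}(\mathbf k)=V\kappa\Big(\frac{\partial A}{\partial e_{a\mathbf k}},P_{b\mathbf k}\Big),\quad 
\Pi_{ab}(\mathbf k)=V\kappa(P_{a\mathbf k},P_{b,-\mathbf k}).$$

Then, with repeated indices summed,

$$\langle A(e^*)\rangle=\langle A^0\rangle+\frac1V\sum_{\mathbf k\in\mathcal K}I(\mathbf k)+O(V^{-2}),\tag{18}$$

$$I(\mathbf k)=G_{ab}(\mathbf k)H_{ab}(\mathbf k)+\tfrac12B_{ab}(\mathbf k)G_{aa'}(\mathbf k)G_{bb'}(-\mathbf k)\Pi_{a'b'}(\mathbf k).$$

We also need

$$\mathcal B[A(e^*)]=\mathcal B[A^0]+O(V^{-1}).\tag{19}$$

For a product of two centered regular variables,

$$\kappa(X_1X_2,N_\alpha)=\kappa(X_1,X_2,N_\alpha),$$

$$\kappa(X_1X_2,N_\alpha,N_\beta)=\kappa(X_1,X_2,N_\alpha,N_\beta)+\kappa(X_1,N_\alpha)\kappa(X_2,N_\beta)+\kappa(X_1,N_\beta)\kappa(X_2,N_\alpha).$$

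For the factors of $Q_2$ the last two terms vanish, and the others are $\lesssim V^{-1}$ by Eq. (8). For $Q_3$, Eq. (8) bounds the central moments of orders 2, 3, 4 and 5 of regular variables by $V^{-1}$, $V^{-2}$, $V^{-2}$ and $V^{-3}$. Since $N_\alpha/V$ is regular, both cumulants are again $O(V^{-1})$. For the remainder in Eq. (17), Hölder's inequality and $\widetilde N_\alpha\lesssim V^{1/2}$ suffice. This proves Eq. (19).

### C. The open slab cell

Fix a small $\delta>0$ and a large $L_0$. Put $\ell=L_0^{1-\delta}$ and consider all $L\in[L_0,2L_0]$. In the reference system, replace $\hat\gamma(k)$ in Eq. (1) by $\hat\gamma(k)-\hat\gamma(\ell k)$. Up to a constant, this is the periodic repetition of a radial potential that vanishes for $r>\ell$, by Newton's theorem. It satisfies Eq. (5) uniformly in $\ell$.

The remaining Coulomb field is $-4\pi\hat\gamma(\ell k)\hat{\mathbf k}(\hat{\mathbf k}\cdot\mathbf P_{\mathbf k})$. Multiply it by $\zeta(\ell^{1-\delta}k)$, where $\zeta$ is smooth and even, equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. As $\hat\gamma$ decays faster than any power, this changes $A$ negligibly. The full system is now of the form (16), with $K\le CL^{6\delta}$ and

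$$T(\mathbf k)=-4\pi\hat\gamma(\ell k)\,\zeta(\ell^{1-\delta}k)\,\hat{\mathbf k}\hat{\mathbf k}\quad(\mathbf k\neq0),\qquad 
T(0)=\begin{cases}-4\pi\hat{\mathbf z}\hat{\mathbf z}&\text{slab,}\\0&\text{metallic.}\end{cases}\tag{20}$$

We next show that the reference system is insensitive to $L$. Its variables $A^0$, $P$ and their field derivatives have the form $V^{-1}\sum_ue^{i\mathbf q\cdot\mathbf R_u}Z_u$. Here $\mathbf q$ is the total wave vector, and $Z_u$ contains wave vectors only through phases $e^{\pm i\mathbf k\cdot(\mathbf r-\mathbf R_u)}$.

By the proof of Lemma 1, all displacements are smaller than $\ell$ except with negligible probability, even if units are deleted. Information then travels at most $3\ell$ between seeds in one step. Thus $Z_u$ can be computed in free space from the seeds within a distance $C_1\ell$ of $\mathbf R_u$, where $C_1$ is a constant. The exceptional event contributes negligibly, since both versions of $Z_u$ obey polynomial bounds in $\Lambda$.

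These local variables are independent beyond a distance $2C_1\ell\ll L$. Their means, and their covariances per unit volume, are therefore given by integrals over a region that does not wrap around the box. Up to negligible errors:

- $\langle A^0\rangle$ and $\mathcal B[A^0]$ are independent of $L\in[L_0,2L_0]$.
- $\chi$, $B$, $H$ and $\Pi$ are the values on the reciprocal lattice of $L$-independent functions, defined for all $\mathbf k\in\mathbb R^3$ and covariant under all rotations.
- These functions are smooth, with $\chi,B\lesssim1$ and $H,\Pi\lesssim\ell^3$. Each $\mathbf k$-derivative costs at most a factor $C\ell$.

Let $J(k)$, for real $k$, be $I$ evaluated at $k\hat{\mathbf z}$ with the projector $\hat{\mathbf z}\hat{\mathbf z}$ in Eq. (20). It is smooth, supported in $[-1,1]$, and satisfies $|J^{(m)}|\le C_m\ell^{4+m}$. Since $A$ is a scalar, rotation covariance shows that $J$ is even and that $I(\mathbf k)=J(|\mathbf k|)$ for $\mathbf k\ne0$.

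At $\mathbf k=0$ the slab boundary gives exactly $J(0)$, whereas the metallic boundary gives zero. The slab term thus supplies the one point missing from the sum. Poisson summation yields

$$\frac1V\sum_{\mathbf k}J(|\mathbf k|)=\int\frac{d^3k}{(2\pi)^3}J(|\mathbf k|)+\sum_{\mathbf r\in L\mathbb Z^3\setminus\{0\}}\frac1{4\pi^2r}\int_{-\infty}^{\infty}kJ(k)\sin(kr)\,dk .\tag{21}$$

After $m$ integrations by parts, each term of the last sum is at most $C_m\ell^4(\ell/r)^m$. As $\ell/L\le L_0^{-\delta}$, the sum is negligible.

By Eq. (18), the open slab average is therefore constant on $[L_0,2L_0]$ up to an error $\lesssim L_0^{-6+C\delta}$. Since $\delta$ is arbitrary, its variation on this interval is $\lesssim L_0^{-6}$. Summing over the intervals $[2^jL,2^{j+1}L]$ shows that the limit $A_\infty$ exists and that

$$|\langle A\rangle_{\rm open,\,slab}-A_\infty|\lesssim V^{-2}.\tag{22}$$

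If the Coulomb forces are smoothly truncated and included in $V_{ij}$, there is no long-wavelength field and $A=A^0$. The error of the open cell, without a slab term, is then smaller than any power of $1/L$.

### D. The metallic and closed cells

Equations (18) and (20) give

$$V\big[\langle A\rangle_{\rm open,\,slab}-\langle A\rangle_{\rm open,\,metallic}\big]=J(0)+O(V^{-1}).$$

The value $J(0)$ is constant on $[L_0,2L_0]$. The same summation over intervals shows that the left side converges, with an error $\lesssim V^{-1}$.

To identify the limit, apply Eq. (18) again, now with the full metallic system as reference, $\mathcal K=\{0\}$ and $T=-4\pi\hat{\mathbf z}\hat{\mathbf z}$. Then $I(0)$ is the bracket in Eq. (14), so the limit is $b_E$.

By Eq. (19), $\mathcal B[A]$ equals $\mathcal B[A^0]+O(V^{-1})$ for either boundary, and $\mathcal B[A^0]$ is constant on $[L_0,2L_0]$ up to a negligible error. Hence $\mathcal B[A]$ converges to a common limit $b_N$, with an error $\lesssim V^{-1}$. Lemma 3, applied to $X=A$, gives the first row of Table I. This completes the proof of the theorem. ∎

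### E. Radial distribution functions

We now show that the ordinary cell has a nonzero $1/V$ term for every potential and every run. Let type 1 be SiO$_2$, the only unit containing silicon, and consider the smoothed Si–Si distribution

$$A_\lambda=\frac1V\sum_{i,j\in{\rm Si}}\lambda^{-3}f(\mathbf r_{ij}/\lambda).$$

Here $f$ is smooth, radial, supported in the unit ball and of integral one. The terms $i=j$ are linear in $N_1$ and affect neither coefficient. We claim that

$$b_N\to\Gamma_{11}>0,\qquad b_E\to0\qquad(\lambda\to\infty).\tag{23}$$

The summand and its derivatives are at most $Cw$, and its range is $\lambda$. The preceding estimates are therefore uniform for $1\le\lambda\le\ell$. For a fixed small $\delta$, we may evaluate the expressions in Eq. (14) at $L=\lambda^{1/(1-\delta)}$, with an error that vanishes as $\lambda\to\infty$. In that box

$$A_\lambda=\frac{N_1^2}{V^2}+\sum_{\mathbf k\ne0}\hat f(\lambda k)|\hat\rho_{\mathbf k}|^2,\qquad \hat\rho_{\mathbf k}=\frac1V\sum_{j\in\rm Si}e^{-i\mathbf k\cdot\mathbf r_j}.$$

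Up to a negligible error the sum has $K\le CL^{6\delta}$ terms. Each $\hat\rho_{\mathbf k}$, and each of its derivatives in the uniform field, is centered and is regular by the proof of Lemma 1. The sum and its field derivatives are thus $O(V^{-1})$. Hence $B=O(V^{-1})$ and $H=O(V^{-1/2})$, while $G,\Pi\lesssim1$. This gives $b_E\to0$.

The sum contributes $O(V^{-1})$ to $\mathcal B$, by the calculation made for $Q_2$. By Eq. (15), the term $N_1^2/V^2$ contributes $\Gamma_{11}+O(V^{-1})$. This proves Eq. (23).

## V. Discussion

Firstly, the theorem makes the role of three-body forces precise. By Eq. (23), the ordinary cell has a structural error of order $1/N$ even with pair forces only. By Eq. (22), the open slab cell has no error of this order, however strong the three-body forces are. These forces can change $b_N$, $b_E$ and the size of the remainder, but they add no separate mechanism at order $1/N$. This is compatible with the observation of Ref. [1] that removing them makes particular anomalies invisible.

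Secondly, the slab term cannot be omitted in general. Keep all seeds of a single type with dipole moment $p\ne0$, and use Coulomb forces only. After one noiseless step from rest, $A=V^{-1}\sum_i|\mathbf F_i^0|^2$ is an allowed observable, since the velocities are proportional to the forces. In Eq. (13) one finds $\chi=0$, $B=2\rho\sum_{i\in u}q_i^2$ and $\Pi=\rho p^2/3$. Forces between different units average to zero over their positions, so $H$ is proportional to $\rho$. Thus

$$b_E=\frac{16\pi^2}{3}\rho^2p^2\sum_{i\in u}q_i^2-4\pi\lim_{L\to\infty}H ,$$

which vanishes for at most one positive density.

The same example shows why neutral units are assumed. For independently placed ions the mean square force contains $V^{-1}\sum_{\mathbf k\neq0}\hat\gamma(k)^2/k^2$. This differs from the corresponding integral by a Madelung term of order $1/L$.

Thirdly, the cancellation agrees with known equilibrium results. In a dielectric of permittivity $\varepsilon_r$, the reduced dipole fluctuation $4\pi\langle M_a^2\rangle/Vk_BT$ is $\varepsilon_r-1$ along a metallic direction and $(\varepsilon_r-1)/\varepsilon_r$ along the slab direction. The sum over the three directions is Kirkwood's bulk value $(\varepsilon_r-1)(2\varepsilon_r+1)/\varepsilon_r$. This is the combination exploited in Ref. [11]. In a conductor, the equipartition value $k_BT/2$ of Eq. (3) matches the energy correction of Ref. [10]. The theorem extends these cancellations to all the local observables of Sec. II, out of equilibrium and with a controlled remainder.

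Finally, the result has limits. It concerns the mean over samples, so averaging over independent runs is still needed. The run is held fixed as $L$ grows, and the constants in our bounds increase very rapidly with its length. We have not shown that cells of 100 or 200 atoms are in the asymptotic regime, nor explained the specific anomalies of Ref. [1].

The matrix $\Gamma$ belongs to the starting state. For long runs in small boxes we expect, without proof, that an open cell helps only if its composition fluctuations resemble those of the melt. Barostats, thermostats with global feedback, discontinuous bond criteria and first-principles forces are not covered.

## VI. Conclusion

We have derived the leading finite size error of the local structure of a quenched ionic glass with two-body and three-body interactions. In the ordinary periodic cell it is $-(b_N+b_E)/V$, up to $O(V^{-2+\epsilon})$, and the order $1/V$ is attained for every potential of the class considered. Both coefficients are limits of fluctuation and response functions of the quench that can be evaluated in a finite box. Letting the composition fluctuate and adding the energy $2\pi M_z^2/V$ removes both terms without any knowledge of their values. The systematic error then decreases as $N^{-2+\epsilon}$.
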